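\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\rd}{\partial}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm d\tau}}
\newcommand{\br}{\bar\rho}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\sk}{\mathsf k}
\newcommand{\fS}{\mathfrak S}
\newcommand{\pfstep}[1]{\smallskip\noindent{\it #1.}}

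\begin{document}

\title[Sharp linear stability of traveling Maxwellians]{Sharp linear stability and scattering for traveling Maxwellians of the Landau equation with very soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Landau equation with $\gamma\in[-3,-2]$, linearized around a traveling Maxwellian. Every $L^2$ solution converges strongly to a macroscopic solution of the free transport equation. We determine the exact rates, without assuming any regularity of the data. In the Coulomb case, locally in phase space, the microscopic part decays like $t^{-2}$ and the limit is approached like $t^{-1}$. Gaussian weighted energies remain bounded, and for every positive initial time the limits are dense among all macroscopic states. This sharpens and extends a theorem of Chaturvedi and Luk.
\end{abstract}

\maketitle

\section{Introduction}

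This paper concerns the Landau equation for $(x,v)\in\R^3\times\R^3$,
\[
\rd_tF+v\cdot\nabla_xF=Q(F,F),\qquad
Q(F,G)=\nabla_v\cdot\int_{\R^3}\phi(v-v_*)\big[F(v_*)\nabla G(v)-G(v)\nabla F(v_*)\big]\ud v_*,
\]
where $\phi(u)=|u|^{\gamma}(|u|^2I-u\otimes u)$. We take $\gamma\in[-3,-2]$; the Coulomb potential is $\gamma=-3$. For $\alpha,\beta>0$, the traveling Maxwellian $\mu=e^{-\alpha|v|^2-\beta|x-tv|^2}$ is an exact solution of finite mass. Substituting $F=\mu+\sqrt\mu f$ and keeping the linear terms gives
\begin{equation}\label{eq:lin}
\rd_tf+v\cdot\nabla_xf+Lf=0,\qquad Lf=-\mu^{-1/2}\big(Q(\mu,\sqrt\mu f)+Q(\sqrt\mu f,\mu)\big).
\end{equation}
Let $\Pi$ be the $L^2_v$-orthogonal projection onto $\ker L=\mathrm{span}\{\sqrt\mu,v_i\sqrt\mu,|v|^2\sqrt\mu\}$. We call $\Pi f$ the macroscopic part of $f$ and $(I-\Pi)f$ the microscopic part.

Chaturvedi and Luk \cite[Theorem 1.1]{CL} studied \eqref{eq:lin} for $\gamma=-3$. They assume that the datum $f_{t_0}$, its derivative $(t_0\nabla_x+\nabla_v)f_{t_0}$ and $Lf_{t_0}$ lie in $L^2$ spaces with Gaussian weights. They bound an energy with a Gaussian weight in $x/t$ uniformly, and an energy with Gaussian weights in $v$ and $x-tv$ by $t^{0.55}$. They show that the microscopic part is $O(t^{-1/2})$, and $O(t^{-1})$ where $|x|\ls t$, and that $f$ approaches a solution of free transport at the rate $t^{-1/2}$. For large $t_0$ they construct data whose limit is not zero.

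It remains to find the true rates, the hypotheses that are needed, and the limits that can occur. We address these questions for all $\gamma\in[-3,-2]$. This is exactly the range in which the collision rate $t^{-3-\gamma}$ is not integrable.

To state the result, we use the quantities conserved by free transport,
\[
V=\sqrt\alpha\,v,\qquad X=\sqrt\beta\,(tv-x),\qquad\text{so that}\quad \mu=e^{-|V|^2-|X|^2}.
\]
We regard $f(t)$ as a function of $(V,X)$, and write $\|\cdot\|$ for the norm of $L^2(\mathrm dV\mathrm dX)$. This is a constant multiple of the norm of $L^2_{x,v}$. The space of macroscopic states is
\[
\cM=\big\{\big(a(V)+b(V)\cdot X+c(V)|X|^2\big)\sqrt\mu\big\}\cap L^2(\R^6).
\]
With $\jap{\cdot}=(1+|\cdot|^2)^{1/2}$, put
\[
p=-1-\gamma\in[1,2],\qquad
\Theta(t)=\begin{cases}t^{p-1}&\text{if }\gamma<-2,\\ \log t&\text{if }\gamma=-2,\end{cases}
\qquad \chi=e^{-|V|^2}\jap X^{-2},
\]
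and
\begin{equation}\label{eq:w}
w=\jap V^ke^{\kappa|V|^2+\delta|X|^2}.
\end{equation}
The constants in $\ls$ and $\asymp$ may depend on $\alpha,\beta,\gamma,t_0$ and the exponents in the weights. They do not depend on $t$ or on the data.

\begin{theorem}\label{thm:main}
Let $\gamma\in[-3,-2]$, $t_0>0$, $k\ge0$, $0\le\kappa\le\frac12$ and $0\le\delta<\frac12$. In particular $w=1$ is allowed. If $\|wf_{t_0}\|<\infty$, then the unique solution $f\in C([t_0,\infty);L^2)$ of \eqref{eq:lin} with datum $f_{t_0}$ has the following properties.
\begin{enumerate}
\item (Boundedness of Gaussian weighted energies) $\|wf(t)\|\ls\|wf_{t_0}\|$ for all $t\ge t_0$. This is false for $\delta=\frac12$.
\item (Strong convergence to a macroscopic state) There is $f_\infty\in\cM$ such that $\|w(f(t)-f_\infty)\|\to0$. Moreover $\|(I-\Pi)f(t)\|\to0$.
\item (Exact rates) For every $\theta>0$ and all sufficiently large $t$,
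\begin{align}
\sup_{\|wf_{t_0}\|=1}\|\chi^\theta w\,(I-\Pi)f(t)\|&\asymp\Theta(t)^{-\theta}+t^{-p},\label{eq:rate1}\\
\sup_{\|wf_{t_0}\|=1}\|\chi^\theta w\,(f(t)-f_\infty)\|&\asymp\Theta(t)^{-\theta}+t^{-1}.\label{eq:rate2}
\end{align}
\item (Leading order asymptotics) Let $a,b,c$ be the coefficients of $f_\infty$, and set
\[
\Sigma=\Big[\rd_ib_j\,\big(X_iX_j-\tfrac13|X|^2\delta_{ij}\big)+\rd_ic\,X_i\big(|X|^2-\tfrac52\big)\Big]\sqrt\mu .
\]
If $\gamma<-2$, then weakly in $L^2_{\rm loc}$, as $t\to\infty$,
\[
t(f-f_\infty)\rightharpoonup-\sqrt{\alpha/\beta}\;\Sigma,\qquad
t^p(I-\Pi)f\rightharpoonup-\sqrt{\alpha\beta^{1-p}}\;e^{|V|^2}L_1^{-1}\Sigma .
\]
Here $L_1$ is the collision operator in $X$ linearized at $e^{-|X|^2}$, and $L_1^{-1}=\int_0^\infty e^{-\vartheta L_1}\ud\vartheta$.
\item (Density of the limits) The set $\{f_\infty:f_{t_0}\in C_c^\infty\}$ is dense in $\cM$ for the $L^2$ norm. However, $f_{t_0}\mapsto f_\infty$ does not map $L^2$ onto $\cM$, because $\nabla_Vf_\infty\in L^2_{\rm loc}$ for every $L^2$ datum.
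\end{enumerate}
\end{theorem}

The upper bounds and part (2) are proved in Proposition~\ref{prop:bdd} and Theorems~\ref{thm:micro} and~\ref{thm:limit}. Parts (4) and (5) are Theorems~\ref{thm:profile} and~\ref{thm:dense}. The lower bounds are in Section~\ref{sec:lower}.

\begin{remark}[The Coulomb case]
Let $\gamma=-3$. The rates in part (3) are then $t^{-\min(\theta,2)}$ and $t^{-\min(\theta,1)}$. Thus, for \emph{every} $L^2$ datum, the microscopic part is $O(t^{-2})$ and $f-f_\infty$ is $O(t^{-1})$ in each region $|v|+|x-tv|\le R$.

The data in \cite{CL} satisfy our hypothesis with $\kappa=\frac12$, a small $\delta>0$, and $k$ equal to their $K_0$. Part (1) removes the factor $t^{0.55}$, although some growth was expected in \cite[Section 1.1.2]{CL}. The choice $\theta=\frac12$ gives the two $t^{-1/2}$ estimates of \cite{CL} in stronger norms. The choice $\theta=\frac32$, together with Lemma~\ref{lem:compare}, improves their localized estimate from $t^{-1}$ to $t^{-3/2}$ in the same norm. Unlike \cite{CL}, we allow the constants to depend on $t_0$.
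\end{remark}

\begin{remark}[Generic data]\label{rmk:generic}
Let $O\subset\R^3$ be open and nonempty. The states in $\cM$ with $\Sigma=0$ on $O\times\R^3$ form a closed proper subspace. By part (5), so do the data that lead to them. Hence, for every $t_0$, an open dense set of data has $f_\infty\not\equiv0$ and $\Sigma\not\equiv0$ over $O$.
\end{remark}

\begin{remark}[What is not proved]
We do not know whether $f_{t_0}\mapsto f_\infty$ is injective, and we do not describe its range exactly. We make no claim about the nonlinear equation.
\end{remark}

\subsection{Ideas of the proof}

\subsubsection{Weights that count collisions}
A lens transform turns \eqref{eq:lin} into an equation on a finite time interval. If $s\asymp t^{-1}$ is the remaining time, the collision frequency is $\nu\asymp s^{-p}$. Since $L$ is symmetric, the error that a weight produces in the energy identity is quadratic in the variation of the weight. For a function of $V$ this error is $O(\nu s^2)=O(1)$. A weight in $X$ produces an error $O(\nu)$. We therefore switch it on only when few collisions remain before the time of observation. The cost is absorbed by a bounded monotone factor, as in Alinhac's ghost weight method \cite{Al}.

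\subsubsection{Gaining a derivative}
The sharp rates require a bound for $\nabla_Vf$. The dissipation controls $\nabla_vf$ at some time $t'$, and the vector field $(t-t')\nabla_x+\nabla_v$ carries this bound forward. Two different choices of $t'$ give $\nabla_Vf$. The microscopic part then solves a damped equation with a bounded source.

\subsubsection{Fast beams}
By duality, part (5) is a backward uniqueness statement. Results such as \cite{WZ} do not apply, since our coefficients depend on $x$, degenerate at infinity and blow up at the final time. We argue constructively. A beam with $|X|\asymp R$ moves almost freely until $t\asymp R^3$. It is then too late for transport to displace it appreciably, so it deposits its mass, momentum and energy at a prescribed $V$. These quantities have sizes $1$, $R$ and $R^2$, and can be adjusted one after another.

\subsection{Related works}

\subsubsection{Traveling Maxwellians and vacuum}
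For $\gamma>-2$ the total effect of collisions is finite. See Bardos--Gamba--Golse--Levermore \cite{BGGL} and He--Li \cite{HL} for the Boltzmann equation near traveling Maxwellians, and Luk \cite{Luk} for the Landau equation near vacuum. The lens transform appears in \cite{HL}, and the vector field $t\nabla_x+\nabla_v$ is used in \cite{Luk,CL}.

For $\gamma\in[-3,-2]$, X.~Li \cite{Li1} proved thermalization along rays for the nonlinear Landau equation, for small data that are analytic and polynomially decaying in $v$. In \cite{Li2} the same author treats the cutoff Boltzmann equation and identifies a Chapman--Enskog correction of order $t^{-p}$. The clock $\Theta$, and the front that separates thermalized from collisionless rays, are central in both papers. Parts (3) and (4) exhibit the same mechanisms for rough solutions of \eqref{eq:lin}. We do not use these nonlinear results.

\subsubsection{Methods}
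We rely on Guo's coercivity estimate \cite{Guo}. Trading velocity moments for decay is standard for soft potentials \cite{SG}. Time-dependent vector fields were used to prove smoothing for the Landau equation in \cite{CLX,XX}. The splitting in Section~\ref{sec:dense} follows Caflisch \cite{Ca}, and the dissipativity in polynomial weights used there is adapted from Carrapatoso--Mischler \cite{CM}.

\subsection{Outline of the paper}
\textbf{Section~\ref{sec:not}} fixes the notation. \textbf{Section~\ref{sec:coll}} treats the collision operator, \textbf{Section~\ref{sec:energy}} the energy estimates, and \textbf{Section~\ref{sec:comm}} the gain of a derivative. Decay and convergence are proved in \textbf{Sections~\ref{sec:decay}} and \textbf{\ref{sec:limit}}. \textbf{Section~\ref{sec:dense}} proves density of the limits, and \textbf{Section~\ref{sec:lower}} gives the lower bounds.

\section{Notations}\label{sec:not}

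\subsection*{Rotating coordinates}
Let $\lambda=\sqrt{\alpha+\beta t^2}$, and define $s\in(0,\frac\pi2)$ by $\sin s=\sqrt\alpha/\lambda$. Then $st\to\sqrt{\alpha/\beta}$ as $t\to\infty$. Our time variable is $\tau=-s\in[\tau_0,0)$, where $\tau_0=-s_0$ corresponds to $t_0$. Note that $\cos s\ge\cos s_0>0$. Set
\[
(y,z)=\sR_s(V,X):=(V\cos s-X\sin s,\ V\sin s+X\cos s)=\Big(\frac{\sqrt{\alpha\beta}\,x}\lambda,\ \lambda v-\frac{\beta tx}\lambda\Big),
\]
\[
\rho=e^{-|y|^2},\qquad M=e^{-|z|^2},\qquad \br=e^{-|V|^2}.
\]
Thus $\mu=\rho M$ and $\chi=\br\jap X^{-2}$. Let $L_1$ be the collision operator in $z$ linearized at $M$. By scaling, $L=\lambda^{-3-\gamma}\rho L_1$. Since $\mathrm d\tau/\mathrm dt=\sqrt{\alpha\beta}\lambda^{-2}$, equation \eqref{eq:lin} becomes
\begin{equation}\label{eq:main}
Df+\nu\rho L_1f=0,\qquad \nu=\lambda^p/\sqrt{\alpha\beta}\asymp s^{-p},
\end{equation}
where
\[
D=\rd_\tau|_{V,X}=\rd_\tau|_{y,z}+\cT,\qquad \cT=z\cdot\nabla_y-y\cdot\nabla_z .
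\]
We use throughout that $\nu s^2\ls1$. In the coordinates $(y,z)$, $\Pi$ is a fixed projection acting in $z$. We write $g^\perp=(I-\Pi)g$.

\subsection*{Vector fields}
We have
\[
Y:=\nabla_V=\cos s\,\nabla_y+\sin s\,\nabla_z,\qquad \nabla_z=\sin s\,\nabla_V+\cos s\,\nabla_X,\qquad [D,Y]=0 .
\]
A gradient without subscript is taken in $z$. A star denotes evaluation at $(y,z_*)$.

\subsection*{Norms}
The inner products of $L^2(\R^6)$ and $L^2(\R^3_z)$ are $(\cdot,\cdot)$ and $(\cdot,\cdot)_z$, and $|\cdot|_2$ is the norm of $L^2(\R^3_z)$. The phrase ``for small $s$'' means for $s\le s_*$, where $s_*$ has the same dependence as the implicit constants.

\subsection*{Weight functions}
We put $w_1=\jap V^ke^{\kappa|V|^2}$ and fix $\delta'\in(\delta,\frac12)$. The quadratic form $|V|^2-|y|^2$ has eigenvalues $\pm\sin s$. Hence
\begin{equation}\label{eq:rot}
\big||V|^2-|y|^2\big|=\big||X|^2-|z|^2\big|\le s(|y|^2+|z|^2)=s(|V|^2+|X|^2).
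\end{equation}

\begin{lemma}\label{lem:compare}
For $q\ge2$ and $R_0>0$,
\[
\br\jap X^{-q}\ls\rho\jap z^{-q}+s^2,\qquad \rho\jap z^{-q}\ls\br\jap X^{-q}+s^2,\qquad
\rho1_{|z|\le R_0}\ls_{R_0}\br1_{|X|\le R_0+2}+s^2 .
\]
\end{lemma}
\begin{proof}
If $s\jap V\jap X\le1$, the left side of \eqref{eq:rot} is at most $s^2|V|^2+2s|V||X|+s^2|X|^2\le4$. Otherwise $\br\jap X^{-2}\le s^2\jap V^2\br\ls s^2$. This proves the first bound. The other two follow from the same dichotomy with $(V,X)$ and $(y,z)$ exchanged.
\end{proof}

\section{The linearized collision operator}\label{sec:coll}

\subsection{Representation formulas}
Let $\sigma=\phi*M$ and $\sigma(\xi,\xi')=\sigma_{ij}\xi_i\xi'_j$. From $\phi(u)u=0$ and $\rd_j\phi_{ij}=-2|u|^\gamma u_i$ we get $\sigma z=(|z|^\gamma z)*M$, $\sigma(z,z)=\phi_{ij}*(z_iz_jM)$, and
\begin{align}
Q(M,F)&=\nabla\cdot(\sigma\nabla F+2F\sigma z)=\sigma:\nabla^2F+2F\,\nabla\cdot(\sigma z),\label{eq:QMF}\\
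Q(F,M)&=M\int\sk\,F_*\ud z_*,\notag\\
\sk&=4\phi_{ij}(z-z_*)z_iz_j-4|z-z_*|^{\gamma+2}+2(\gamma+3)|z-z_*|^\gamma.\notag
\end{align}
For $\gamma=-3$ the last term of $\sk$ is $8\pi$ times the Dirac mass at $z=z_*$. Consequently
\begin{equation}\label{eq:L1}
L_1g=-\nabla\cdot(\sigma\nabla g)+\big(\sigma(z,z)-\nabla\cdot(\sigma z)\big)g-\int\sk\sqrt{MM_*}\,g_*\ud z_* .
\end{equation}
The kernel $\sk$ is symmetric. By Schur's test, $|\sk|e^{-c(|z|^2+|z_*|^2)}$ defines a bounded operator on $L^2_z$ for every $c>0$. The same holds with $(\nabla_z+\nabla_{z_*})^j\sk$ in place of $\sk$.

Define
\[
|g|_\sigma^2=\int\big(\sigma(\nabla g,\nabla g)+\jap z^{\gamma+2}g^2\big)\ud z,\qquad \|g\|_\sigma^2=\int\rho\,|g|_\sigma^2\ud y .
\]
We use two facts from \cite[Section 2]{Guo}. First, $\sigma$ has the eigenvalue $\lambda_1\asymp\jap z^\gamma$ in the direction $z$, and a double eigenvalue $\asymp\jap z^{\gamma+2}$ on $z^\perp$. Second, $L_1\Pi=0$ and
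\begin{equation}\label{eq:coer}
(L_1g,g)_z\ge c_0|g^\perp|_\sigma^2\qquad\text{for some }c_0>0 .
\end{equation}
The convolution formulas give, for all $j\ge0$,
\begin{equation}\label{eq:coef}
\begin{gathered}
|\nabla^j\sigma|+|\nabla^j(\sigma(z,z))|\ls\jap z^{\gamma+2}\le1,\qquad|\nabla^j(\sigma z)|\ls\jap z^{\gamma+1-j},\\
\nabla\cdot(\sigma z)=(\gamma+3+o(1))\lambda_1\quad\text{as }|z|\to\infty .
\end{gathered}
\end{equation}
The matrix $\tilde\sigma=\phi*(|z|M)$ has the same eigenspaces as $\sigma$, and $|\tilde\sigma|+\tilde\sigma(z,z)\ls\jap z^{\gamma+2}$. So $\tilde\sigma\ls\sigma$. Applying Cauchy--Schwarz to $\rd_i\sigma=-2\phi*(z_iM)$, we obtain
\begin{equation}\label{eq:dsigma}
|\rd_i\sigma(\xi,\xi')|\ls\sigma(\xi,\xi)^{1/2}\sigma(\xi',\xi')^{1/2}.
\end{equation}
Finally, we write $\cQ=|y|^2+\frac12(|z|^2+|z_*|^2)$, so that $\rho\sqrt{MM_*}=e^{-\cQ}$.

\subsection{Weighted estimates}
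For $\Omega=\Omega(\tau,|V|^2,|X|^2)$, let $\Omega_1$ and $\Omega_2$ be the derivatives with respect to $|V|^2$ and $|X|^2$. Then
\begin{equation}\label{eq:dOmega}
\nabla\Omega=2\Omega_2z+2(\Omega_1-\Omega_2)\sin s\;V,\qquad V=y\cos s+z\sin s .
\end{equation}

\begin{proposition}\label{prop:weight}
Fix $C_0>0$ and $d_1\in(0,\frac12)$. Let $W=e^\Omega$, where $|\Omega_1|\le C_0$ and $|\Omega_2|\le d\le d_1$. Let $\cL$ be $L_1$ or $L_1+\Pi$, and put $u=Wg$ and $\mathcal I=(\rho\cL g,W^2g)$. The following hold for small $s$, uniformly in such $W$.
\begin{enumerate}
\item[(a)] If $d=0$, then $\mathcal I\ge-Cs^2\|u\|^2$.
\item[(b)] In all cases, $\mathcal I\ge c\|u\|_\sigma^2+c\|\chi^{1/2}u\|^2-C\|\br^{1/2}1_{|X|\le C}u\|^2-Cs^2\|u\|^2$.
\item[(c)] If $\cL=L_1+\Pi$ and $d$ is small in terms of $\gamma$ and $d_1$, then $\mathcal I\ge c\|\chi^{1/2}u\|^2-Cs^2\|u\|^2$.
\end{enumerate}
\end{proposition}
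\begin{proof}
The operator $\cL$ has the form \eqref{eq:L1}, with a symmetric kernel $\tilde\sk$ that differs from $\sk$ by a polynomial. Integrating by parts and symmetrizing in $(z,z_*)$,
\[
(\cL g,W^2g)_z=(\cL u,u)_z-\int\sigma(\nabla\Omega,\nabla\Omega)u^2-\iint\tilde\sk\sqrt{MM_*}\,\big(\cosh(\Omega-\Omega_*)-1\big)uu_* .
\]
Let $a=\sqrt{2d_1}<1$, so that $4d^2/a\le2d$. Since $\sigma(V,V)\ls\jap y^2$, \eqref{eq:dOmega} gives
\begin{equation}\label{eq:sigmaOmega}
\rho\,\sigma(\nabla\Omega,\nabla\Omega)\le2d\rho\,\sigma(z,z)+Cs^2 .
\end{equation}
By \eqref{eq:rot}, $|\Omega-\Omega_*|\le d(|z|^2+|z_*|^2)+Cs\cQ$. We use the convexity of $\cosh$, with coefficients $a$ and $1-a$, and the bound $\cosh r-1\le r^2e^{|r|}$. For small $s$ this yields
\[
\rho\sqrt{MM_*}\,\big(\cosh(\Omega-\Omega_*)-1\big)\le C_1d^2\rho\,e^{-\frac{1-a}4(|z|^2+|z_*|^2)}+Cs^2e^{-\cQ/2}.
\]
Here and below $C_1$ depends only on $\gamma$ and $d_1$. By Schur's test,
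\[
\mathcal I\ge(\rho\cL u,u)-\int\rho\big(2d\,\sigma(z,z)+C_1d^2\jap z^\gamma\big)u^2-Cs^2\|u\|^2 .
\]
This proves (a). For (b), \eqref{eq:L1} gives
\[
(\cL u,u)_z\ge\int\sigma(\nabla u,\nabla u)+\big(\sigma(z,z)-C\jap z^\gamma\big)u^2,
\]
and $(1-2d_1)\sigma(z,z)-C\jap z^\gamma\gtrsim\jap z^{\gamma+2}$ outside a ball. For (c), \eqref{eq:coer} gives $(\rho\cL u,u)\gtrsim\|u\|_\sigma^2$. In both cases we conclude by Lemma~\ref{lem:compare}, which shows in particular that $\|\chi^{1/2}u\|^2\ls\|u\|_\sigma^2+s^2\|u\|^2$.
\end{proof}

\section{Energy estimates}\label{sec:energy}

Let $U(\tau_2,\tau_1)$ be the propagator of \eqref{eq:main}. Let $\tilde U(\tau_2,\tau_1)$ be the propagator of the damped equation $Dg+\nu\rho(L_1+\Pi)g=0$. The adjoint $U^*$ solves $-D\psi+\nu\rho L_1\psi=0$ backward in time. In this section $w$ is given by \eqref{eq:w} with any $\kappa\in\R$ and $0\le\delta<\frac12$.

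\subsection{Finite time intervals}

\begin{lemma}\label{lem:wp}
Let $I\subset[\tau_0,0)$ be a compact interval on which $r:=(\kappa^2\sin^2s+\delta^2\cos^2s)^{1/2}<\frac12$. Then $U$, $U^*$ and $\tilde U$ are well defined on $I$, and are bounded in the norm $\|wg\|_{H^m}$ for every integer $m\ge0$. Distributional solutions in $L^\infty(I;L^2)$ are unique.
\end{lemma}
\begin{proof}
In the coordinates $(V,X)$, the function $u=wf$ solves an equation
\[
\rd_\tau u=\nabla_{V,X}\cdot(\mathsf a\nabla_{V,X}u)+\mathsf b\cdot\nabla_{V,X}u+\mathcal Ru,\qquad \mathsf a\ge0 .
\]
The vector $\nabla(\kappa|V|^2+\delta|X|^2)$ is a linear combination of $y$ and $z$. So by \eqref{eq:coef} and the factor $\rho$, the coefficients $\mathsf a$, $\mathsf b$ and the local part of $\mathcal R$ are bounded with all their derivatives. Let $(V',X')$ correspond to $(y,\frac{z+z_*}2)$. Then
\[
\kappa(|V|^2-|V_*|^2)+\delta(|X|^2-|X_*|^2)=2(z-z_*)\cdot(\kappa\sin s\,V'+\delta\cos s\,X')\le2r\cQ .
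\]
Hence the kernel of the nonlocal part of $\mathcal R$ retains Gaussian decay, and $\mathcal R$ is bounded on $H^m$. When $\mathsf a\ge0$ and $\mathsf b$ are bounded with all derivatives, the Cauchy problem with $\mathcal R=0$ is well posed in every $H^m$ \cite{OR,GGK}. We add $\mathcal R$ by Duhamel's formula. The other two equations are treated in the same way, and uniqueness follows by duality.
\end{proof}

The condition $r<\frac12$ is open. It holds for all $s\le s_0$ if $|\kappa|\le\frac12$, and for small $s$ in general. Solutions with $C_c^\infty$ data therefore have enough smoothness and decay to justify the computations below. The resulting linear estimates extend to general data by density. Note also that $U$ is a contraction on $L^2$.

\subsection{Uniform estimates}
If $Dg+\nu\rho\cL g=0$, then in the notation of Proposition~\ref{prop:weight},
\begin{equation}\label{eq:EI}
\frac12\ddt\|Wg\|^2=\int(D\Omega)W^2g^2-\nu\mathcal I .
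\end{equation}

\begin{proposition}\label{prop:bdd}
There is $s_*>0$ such that, for $-s_*\le\tau_1\le\tau_2<0$,
\[
\|wU(\tau_2,\tau_1)g\|+\|wU(\tau_2,\tau_1)^*g\|\ls\|wg\| .
\]
If $|\kappa|\le\frac12$, one can take $s_*=s_0$.
\end{proposition}
\begin{proof}
Let $f(\tau)=U(\tau,\tau_1)g$ and $n=\br\int_\tau^{\tau_2}\nu$, so that $Dn=-\nu\br$. Fix $N\ge1$ with $\delta+N^{-1}<\frac12$. For $\eta\in(0,1)$ put
\[
W_1=w_1\Big(2-\frac1{1+n}\Big)^{1/2},\qquad W_2=w\Big(1+\frac{\eta n}{N+|X|^2}\Big)^{-1}.
\]
Since $\rd n/\rd|V|^2=-n$, Proposition~\ref{prop:weight} applies to both weights, uniformly in $\eta$ and $\tau_2$. We have $d=0$ for $W_1$ and $d=\delta+N^{-1}$ for $W_2$. By \eqref{eq:EI} and (a),
\[
\ddt\|W_1f\|^2+\nu\big\|\br^{1/2}(1+n)^{-1}w_1f\big\|^2\le C\|W_1f\|^2 .
\]
Next, $D\log W_2\le\eta\nu\chi$. If $\eta$ is small, this is absorbed by the good term in (b). On $\{|X|\le C\}$ we have $W_2\ls(1+n)^{-1}w_1$. Hence
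\[
\ddt\|W_2f\|^2\le C'\nu\big\|\br^{1/2}(1+n)^{-1}w_1f\big\|^2+C\|W_2f\|^2 .
\]
We apply Gr\"onwall's inequality to $\|W_2f\|^2+C'\|W_1f\|^2$ on the bounded interval $[\tau_1,\tau_2]$. Since $W_1,W_2\ls w$, and $W_2=w$ at $\tau_2$, the bound for $U$ follows. For $U^*$ we reverse time and take $n=\br\int_{\tau_1}^\tau\nu$. The last assertion follows from Lemma~\ref{lem:wp}.
\end{proof}

\begin{proposition}\label{prop:damp}
Let $j\ge0$. There is $s_*>0$ such that, for $-s_*\le\tau_1\le\tau_2<0$ and $\vartheta=\int_{\tau_1}^{\tau_2}\nu$,
\[
\|(1+\vartheta\chi)^jw\,\tilde U(\tau_2,\tau_1)g\|\ls\|wg\| .
\]
The estimate is uniform for $\kappa$ in a bounded set.
\end{proposition}
\begin{proof}
Let $n=\br\int_{\tau_1}^\tau\nu$ and $J=(1+\eta n/(N+|X|^2))^j$. Then $D\log J\le j\eta\nu\chi$. For $N$ large, Proposition~\ref{prop:weight}(c) applies to $w_1J$, and (b) applies to $wJ$. Put $u_1=w_1J\tilde U(\tau,\tau_1)g$ and $u_2=wJ\tilde U(\tau,\tau_1)g$. For $\eta$ small, \eqref{eq:EI} gives
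\[
\ddt\|u_1\|^2+c\nu\|\chi^{1/2}u_1\|^2\le C\|u_1\|^2,\qquad \ddt\|u_2\|^2\le C\nu\|\chi^{1/2}u_1\|^2+C\|u_2\|^2 .
\]
We add a large multiple of the first inequality to the second and apply Gr\"onwall's inequality. To conclude, note that $J=1$ at $\tau_1$ and $J\gtrsim(1+\vartheta\chi)^j$ at $\tau_2$.
\end{proof}

\section{Commutator estimates and the gain of a derivative}\label{sec:comm}

\subsection{Propagation of one derivative}
For a fixed angle $s'$, let $Z_{s'}=\sin s'\,\rd_{V_i}+\cos s'\,\rd_{X_i}$. This vector field commutes with $D$, and it equals $\rd_{z_i}$ when $s=s'$.

\begin{proposition}\label{prop:Z}
Let $w,w'\ge1$ be weights for which Proposition~\ref{prop:bdd} holds on $[\tau_1,\tau_2]$. Assume that one of them is at least $\mu^{-1/8}$. Then solutions of \eqref{eq:main} satisfy
\[
\|Zf(\tau_2)/w'\|\ls\|Zf(\tau_1)/w'\|+\|wf(\tau_1)\|
\]
for $Z=Y_i$. The same holds for $Z=Z_{s'}$, with a constant that depends also on a lower bound for $|\tau_2|$.
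\end{proposition}
\begin{proof}
In both cases $Z=a\rd_{y_i}+b\rd_{z_i}$ with $|a|\le1$ and $|b|\ls s$. Thus
\[
[Z,\rho L_1]=-2ay_i\rho L_1+b\rho[\rd_{z_i},L_1].
\]
By \eqref{eq:L1}, \eqref{eq:coef} and \eqref{eq:dsigma}, the bilinear forms of $L_1$ and $[\rd_{z_i},L_1]$ are bounded for the norm $|\cdot|_\sigma$. The first vanishes if either argument is in $\ker L_1$. The second vanishes if both are. Since $|\Pi g|_\sigma\ls|g|_2$,
\begin{equation}\label{eq:comm}
\big|([Z,\rho L_1]f,\psi)_z\big|\ls\rho\jap y\big(|f^\perp|_\sigma+s|f|_2\big)\big(|\psi^\perp|_\sigma+s|\psi|_2\big).
\end{equation}
If $w\ge\mu^{-1/8}$, let $(m,m')=(\jap y,1)$. Otherwise let $(m,m')=(1,\jap y)$. Then $m+|\cT m|\ls w$ and $m'+|\cT m'|\ls w'$. Since $m$ commutes with $L_1$, \eqref{eq:coer} gives
\[
\tfrac12\ddt\|mf\|^2+c_0\nu\|mf^\perp\|_\sigma^2\le C\|wf\|^2 .
\]
By Proposition~\ref{prop:bdd} and $\nu s^2\ls1$, it follows that
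\[
\int_{\tau_1}^{\tau_2}\nu\big(\|mf^\perp\|_\sigma^2+s^2\|mf\|^2\big)\ud\tau\ls\|wf(\tau_1)\|^2 .
\]
A solution $\psi$ of the adjoint equation obeys the same bound, with $m'$ and $\|w'\psi(\tau_2)\|^2$. Now integrate $\ddt(Zf,\psi)=-\nu([Z,\rho L_1]f,\psi)$ and use \eqref{eq:comm}. We obtain
\[
|(Zf,\psi)(\tau_2)|\ls\big(\|Zf(\tau_1)/w'\|+\|wf(\tau_1)\|\big)\|w'\psi(\tau_2)\| .
\]
Since $\psi(\tau_2)\in C_c^\infty$ is arbitrary, the claim follows.
\end{proof}

\subsection{Smoothing}
From here to the end of Section~\ref{sec:limit}, $w$ and $f$ are as in Theorem~\ref{thm:main}, with $\|wf_{t_0}\|=1$.

\begin{proposition}\label{prop:smooth}
Let $w'=e^{(2/3-\kappa)|V|^2+|X|^2/8}$. For small $s$, we have $\|Yf/w'\|\ls1$.
\end{proposition}
\begin{proof}
Fix a small $s_1$. Integrate \eqref{eq:EI} with $W=e^{\kappa|V|^2}$ over $s\in[s_1,4s_1]$. By Propositions~\ref{prop:weight}(b) and~\ref{prop:bdd} and by \eqref{eq:sigmaOmega},
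\[
\int_{s_1}^{4s_1}\|\rho^{1/2}\jap z^{\gamma/2}W\nabla_zf\|^2\ud s\ls1 .
\]
By \eqref{eq:rot}, $1/w'\ls\rho^{1/2}\jap z^{\gamma/2}W$ on this interval. So there are $s'\in[s_1,2s_1]$ and $s''\in[3s_1,4s_1]$ at which $\|\nabla_zf/w'\|\ls1$.

Since $w'\ge\mu^{-1/8}$, Proposition~\ref{prop:Z} applies to the pair of weights $(1,w')$. It bounds $\|Z_{s'}f/w'\|$ and $\|Z_{s''}f/w'\|$ at $s=s_1$. Now
\[
\cos s'\,Z_{s''}-\cos s''\,Z_{s'}=\sin(s''-s')\,Y_i,\qquad s''-s'\ge s_1 .
\]
Therefore $\|Yf/w'\|\ls1$ at $s=s_1$. Proposition~\ref{prop:Z} with $Z=Y_i$ extends the bound to all $s\le s_1$.
\end{proof}

\begin{corollary}\label{cor:source}
Let $\omega(y,z)=e^{(\kappa-0.7)|y|^2+\delta'|z|^2}$. For small $s$,
\[
\|\omega\,\Pi\cT f\|+\|\omega\,\cT\Pi f\|\ls1 .
\]
Moreover $\br^{3/4}w\ls\omega\circ\sR_a$, as functions of $(V,X)$, for all small $a\ge0$.
\end{corollary}
\begin{proof}
In the integrals that define $\Pi$, write $\nabla_y=(Y-\sin s\,\nabla_z)/\cos s$ and integrate each $\nabla_z$ by parts. Both functions become finite sums of terms $e(z)\int e'(z_*)g_*\ud z_*$. Here $g$ is $f$, $y_if$ or $Y_if$, and $e,e'$ are polynomials times $\sqrt M$, with bounded coefficients. The left side is therefore at most a constant times
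\[
\big\|\jap ye^{(\kappa-0.7)|y|^2-|z|^2/4}(|f|+|Yf|)\big\| .
\]
By \eqref{eq:rot} the weight here is $\ls1/w'$, so Proposition~\ref{prop:smooth} applies. The last assertion also follows from \eqref{eq:rot}.
\end{proof}

\section{Decay of the microscopic part}\label{sec:decay}

\begin{lemma}\label{lem:Pi}
For small $s$, $\|\br^{3s}w\,\Pi g\|\ls\|wg\|$.
\end{lemma}
\begin{proof}
Let $m=\jap y^ke^{(\kappa-s)|y|^2}$. We have $\jap V\ls\jap y\jap z$ and $\jap y\ls\jap V\jap z$. Together with \eqref{eq:rot}, this gives $\br^{3s}w\ls me^{\delta'|z|^2}$ and $me^{-|z|^2/4}\ls w$. It remains to note that $m$ commutes with $\Pi$, and that $|e^{\delta'|z|^2}\Pi g|_2\ls|e^{-|z|^2/4}g|_2$.
\end{proof}

\begin{theorem}\label{thm:micro}
For $\theta>0$ and large $t$, $\|\chi^\theta wf^\perp\|\ls\Theta^{-\theta}+t^{-p}$.
\end{theorem}
\begin{proof}
Applying $\Pi$ to \eqref{eq:main} gives $\rd_\tau|_{y,z}\Pi f=-\Pi\cT f$. Hence
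\[
Df^\perp+\nu\rho(L_1+\Pi)f^\perp=\fS:=\Pi\cT f-\cT\Pi f ,
\]
and $\|\br^{3/4}w\fS\|\ls1$ by Corollary~\ref{cor:source}. Let $s'=2s$ if $p>1$, let $s'=\sqrt s$ if $p=1$, and put $\tau'=-s'$. Then $\int_{\tau'}^\tau\nu\asymp\Theta$, and
\begin{equation}\label{eq:duhamel}
f^\perp(\tau)=\tilde U(\tau,\tau')f^\perp(\tau')+\int_{\tau'}^\tau\tilde U(\tau,\tau'')\fS(\tau'')\ud\tau''=:r_1+r_2 .
\end{equation}

\pfstep{Step 1: The term $r_1$}
By Lemma~\ref{lem:Pi} and Proposition~\ref{prop:bdd}, $\|\br^{3s'}wf^\perp\|\ls1$ at both times $\tau'$ and $\tau$. Proposition~\ref{prop:damp} then gives $\|(1+\Theta\chi)^\theta\br^{3s'}wr_1\|\ls1$. Since $\chi\le\br$, when $3s'\le\theta$ we have $\chi^\theta\le\Theta^{3s'-\theta}(1+\Theta\chi)^\theta\br^{3s'}$. Also $\Theta^{s'}\ls1$. Thus
\begin{equation}\label{eq:r1}
\|\chi^\theta wr_1\|\ls\Theta^{-\theta}.
\end{equation}
Taking the difference $r_2=f^\perp-r_1$, we also get $\|\chi^{3s'}wr_2\|\ls1$.

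\pfstep{Step 2: The term $r_2$}
Let $\vartheta=\int_{\tau''}^\tau\nu$. Since $\chi^2\le(1+\vartheta)^{-5/4}(1+\vartheta\chi)^{5/4}\br^{3/4}$, Proposition~\ref{prop:damp} gives
\begin{equation}\label{eq:dom}
\|\chi^2w\,\tilde U(\tau,\tau'')\fS(\tau'')\|\ls(1+\vartheta)^{-5/4}.
\end{equation}
Changing variables from $\tau''$ to $\vartheta$, we find $\|\chi^2wr_2\|\ls1/\nu(\tau')\ls\epsilon:=(s')^p$. This suffices for $\theta\ge2$, because $\epsilon\ls t^{-p}+\Theta^{-\theta}$. For $\theta<2$, we interpolate with the last bound of Step 1 by H\"older's inequality:
\[
\|\chi^\theta wr_2\|\ls\epsilon^{(\theta-3s')/2}\ls\epsilon^{\theta/2}\ls\Theta^{-\theta}.
\]
The final inequality uses $p/2\ge p-1$.
\end{proof}

\section{The limit as $t\to\infty$}\label{sec:limit}

Let $\hat f=f\circ\sR_s^{-1}$ be the expression of $f$ in the coordinates $(y,z)$, and let $P=\Pi\hat f$. At $s=0$ the two coordinate systems coincide, and accordingly we view $P(\tau)$ as an element of $\cM$.

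\begin{theorem}\label{thm:limit}
Part (2) of Theorem~\ref{thm:main} and the upper bound in \eqref{eq:rate2} hold. Moreover $\nabla_Vf_\infty\in L^2_{\rm loc}$.
\end{theorem}
\begin{proof}
We have $\rd_\tau P=-\Pi\cT\hat f$. By Corollary~\ref{cor:source}, $P(\tau)$ has a limit $f_\infty$ in the norm $\|\omega\,\cdot\|$. As $\|P\|\le1$, we have $f_\infty\in\cM$. As a function of $(V,X)$, $\Pi f$ equals $P\circ\sR_s$, and $\rd_a(P\circ\sR_a)=-(\cT P)\circ\sR_a$. Therefore
\begin{equation}\label{eq:macro}
\Pi f(\tau)-f_\infty=\int_\tau^0\Pi\cT\hat f(\tau')\ud\tau'-\int_0^s(\cT P(\tau))\circ\sR_a\ud a .
\end{equation}
Corollary~\ref{cor:source} now gives $\|\chi w(\Pi f-f_\infty)\|\ls s$.

Together with Theorem~\ref{thm:micro}, this shows that $f\to f_\infty$ in $L^2_{\rm loc}$. Hence $\|wf_\infty\|\ls1$ by Proposition~\ref{prop:bdd}, and $\nabla_Vf_\infty\in L^2_{\rm loc}$ by Proposition~\ref{prop:smooth}. By Lemma~\ref{lem:Pi}, $\|\chi^{3s}w(\Pi f-f_\infty)\|\ls1$. H\"older's inequality then gives
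\[
\|\chi^\theta w(\Pi f-f_\infty)\|\ls s^{\min(\theta,1)}\ls\Theta^{-\theta}+t^{-1}.
\]
Adding the estimate of Theorem~\ref{thm:micro}, we obtain the upper bound in \eqref{eq:rate2}.

For $C_c^\infty$ data, Proposition~\ref{prop:bdd} with the exponents $(k+1,\kappa,\delta')$ shows that the functions $w^2f^2$ are tight. So $\|w(f-f_\infty)\|\to0$. This extends to all data by density and uniform boundedness. Finally, $f_\infty\circ\sR_s$ is macroscopic at time $\tau$. Hence $\|f^\perp\|\le\|f-f_\infty\circ\sR_s\|\to0$.
\end{proof}

\begin{theorem}\label{thm:profile}
Part (4) of Theorem~\ref{thm:main} holds. Both limits are nonzero if $\Sigma\ne0$.
\end{theorem}
\begin{proof}
We may take $w=1$. By the upper bounds already proved, both families are bounded in $L^2_{\rm loc}$. It therefore suffices to prove convergence in distributions. A direct computation using $\cT\mu=0$ gives $(I-\Pi)\cT f_\infty=\Sigma$.

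Since $\hat f\to f_\infty$ in $L^2$, the two integrands in \eqref{eq:macro} converge in distributions to $\Pi\cT f_\infty$ and $\cT f_\infty$. Also $f^\perp=O(s^p)=o(s)$ in $L^2_{\rm loc}$. Hence $s^{-1}(f-f_\infty)\rightharpoonup-\Sigma$, which is the first claim. For the same reason $\fS\rightharpoonup-\Sigma$.

For the second claim we use \eqref{eq:duhamel}. By \eqref{eq:r1} with $\theta$ large, $\nu r_1\to0$ in $L^2_{\rm loc}$. In terms of $\vartheta=\int_{\tau''}^\tau\nu$,
\[
\nu(\tau)r_2=\int_0^{\int_{\tau'}^\tau\nu}\frac{\nu(\tau)}{\nu(\tau'')}\,\tilde U(\tau,\tau'')\fS(\tau'')\ud\vartheta .
\]
The quotient is bounded, and since $p>1$ it tends to $1$ for fixed $\vartheta$.

Fix $\vartheta$, and consider $g=\tilde U(\cdot,\tau'')\fS(\tau'')$ in the coordinates $(y,z)$ and the time $\vartheta'=\int_{\tau''}^{\,\cdot}\nu\in[0,\vartheta]$. It solves
\[
\rd_{\vartheta'}g+\nu^{-1}\cT g+\rho(L_1+\Pi)g=0,\qquad\|\br^{3/4}g\|\ls1 .
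\]
These functions are equicontinuous in $\vartheta'$ with values in distributions. As $\tau\to0$, any limit point has $\rho^{3/4}g\in L^\infty L^2$ and solves the equation without the term $\nu^{-1}\cT g$, with datum $-\Sigma$. That problem has a unique solution, by the argument of Lemma~\ref{lem:wp}. Since $\Pi\Sigma=0$, the solution is $-e^{-\vartheta'\rho L_1}\Sigma$. By \eqref{eq:dom} and dominated convergence,
\[
\nu f^\perp\rightharpoonup-\int_0^\infty e^{-\vartheta\br L_1}\Sigma\ud\vartheta=-\br^{-1}L_1^{-1}\Sigma ,
\]
and the integral converges in the norm $\|\chi^2\cdot\|$. Since $t^p/\nu\to\sqrt{\alpha\beta^{1-p}}$, the second claim follows. If $\Sigma\ne0$, the last integral has a positive inner product with $1_{|V|\le R}\Sigma$ for large $R$, so it is not zero.
\end{proof}

\section{Density of the limits}\label{sec:dense}

We now work with $F=\sqrt\mu f$. For a constant $\Lambda$ to be fixed below, it solves
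\[
DF=\nu\rho(\cB F+\mathcal KF),\qquad \cB F=Q(M,F)-\Lambda MF,\qquad\mathcal KF=Q(F,M)+\Lambda MF .
\]

\subsection{Estimates for the local part}
Let $\ell=\gamma+\frac{13}4$. For $\eta>0$, let $\mathcal W_\eta$ be the class of weights
\[
W=\exp\big(\Omega(\tau,|V|^2,|X|^2)+\tfrac34|X|^2\sin^2s\big)
\]
such that
\[
|\Omega_1|\le20,\qquad\ell\le2\jap X^2\Omega_2\le20,\qquad D\Omega\le\eta\nu\br\jap X^\gamma .
\]
Put $W'=\jap V^2\jap XW$. For $R\ge1$, define
\[
[B]_W=\|WB\|+R^{-1}\big(\|W'B\|+\|WYB\|\big).
\]

\begin{proposition}\label{prop:beam}
There are $\Lambda,\eta>0$ with the following property. If $W,W'\in\mathcal W_\eta$ and $DB=\nu\rho\cB B+E$, then for $\tau_0\le\tau_1\le\tau_2<0$,
\[
[B(\tau_2)]_W\ls[B(\tau_1)]_W+\int_{\tau_1}^{\tau_2}[E]_W\ud\tau ,
\]
uniformly in $W$ and $R$.
\end{proposition}

We apply this to solutions with smooth, compactly supported data and sources. As $\cB$ is local, the proof of Lemma~\ref{lem:wp} shows that these solutions and their derivatives decay faster than every Gaussian.

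\begin{proof}
\pfstep{Step 1: The undifferentiated estimate}
Let $u=WB$ and $\xi=\nabla\log W$. By \eqref{eq:QMF},
\[
(\cB B,W^2B)_z=\int\big(-\sigma(\nabla u,\nabla u)+\mathsf Vu^2\big),\qquad
\mathsf V=\sigma(\xi,\xi)+\nabla\cdot(\sigma z)-2\sigma(z,\xi)-\Lambda M .
\]
By \eqref{eq:dOmega}, $\xi=2\Omega_2z+\xi'$, where $\xi'=O(s)y+O(s^2)z$ with scalar coefficients. For every $\epsilon>0$ it follows that
\[
\rho\,\sigma(\xi',\xi')\ls s^2,\qquad
\rho|\sigma(z,\xi')|\le C\rho\big(s|y|\jap z^{\gamma+1}+s^2\big)\le\epsilon\rho\jap z^\gamma+C_\epsilon s^2 .
\]
Where $s|y|\ge1$ we have $\rho\ls s^2$, and the remaining terms of $\mathsf V$ are bounded. Where $s|y|\le1$ we have $\jap X\asymp\jap z$ and $\jap X\le\jap z+1$. There
\[
\Omega_2^2\,\sigma(z,z)\ls\jap z^{\gamma-2},\qquad 4\Omega_2\,\sigma(z,z)\ge(2\ell-o(1))\lambda_1\quad\text{as }|z|\to\infty .
\]
Now $2\ell>\gamma+3$. Using \eqref{eq:coef}, and taking $\epsilon$ small and $\Lambda$ large, we get
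\[
\rho\mathsf V\le-c\rho\jap z^\gamma+Cs^2,\qquad\rho\,\sigma(\xi,\xi)\ls\rho\jap z^\gamma+s^2 .
\]
Since $s$ decreases in time, Lemma~\ref{lem:compare} gives $D\log W\le C\eta\nu\rho\jap z^\gamma+C$. Define
\[
\cN_W(B)^2=\int W^2\big[\rho\,\sigma(\nabla B,\nabla B)+(\rho\jap z^\gamma+s^2)B^2\big].
\]
For $\eta$ small, we conclude that
\begin{equation}\label{eq:beamEI}
\ddt\|WB\|^2+c\nu\cN_W(B)^2\le C\|WB\|^2+2(E,W^2B).
\end{equation}
Hence $\sup\|WB\|$ and $(\int\nu\cN_W(B)^2)^{1/2}$ are both $\ls\|WB(\tau_1)\|+\int\|WE\|$. The same holds with $W'$.

\pfstep{Step 2: The derivative}
We have $[Y_i,\rho\cB]=-2y_i\cos s\,\rho\cB+\sin s\,\rho[\rd_{z_i},\cB]$. By \eqref{eq:coef} and \eqref{eq:dsigma}, this operator has the form $B\mapsto\rho(\nabla\cdot(\mathsf a\nabla B)+\mathsf b\cdot\nabla B+\mathsf cB)$, where
\[
|\mathsf a(\zeta,\zeta')|\ls\jap y\,\sigma(\zeta,\zeta)^{\frac12}\sigma(\zeta',\zeta')^{\frac12},\qquad
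|\mathsf b\cdot\zeta|\ls\jap y\jap z^{\frac\gamma2+1}\sigma(\zeta,\zeta)^{\frac12},\qquad|\mathsf c|\ls\jap y\jap z^\gamma .
\]
Moreover $\jap y,\jap z\ls\jap V\jap X$ and $\jap y\ls\jap V+s|z|$. Since $\gamma\le-2$, these imply
\[
\jap y\jap z^{\frac\gamma2+1}\ls\jap V^2\jap X\big(\jap z^{\frac\gamma2}+s\big).
\]
After one integration by parts, we obtain
\[
|([Y_i,\rho\cB]B,W^2Y_iB)|\ls\cN_{W'}(B)\,\cN_W(Y_iB).
\]
Apply \eqref{eq:beamEI} to $Y_iB$, whose source is $Y_iE+\nu[Y_i,\rho\cB]B$. Young's inequality and Step 1 for $W'$ complete the proof.
\end{proof}

\subsection{Fast beams}
Fix $\varphi\in C_c^\infty(\R^3)$ and $\Phi\in C_c^\infty(\{1<|X|<2\})$. For large $R$, let
\[
B_0=R^{-3}\varphi(V)\Phi(X/R),
\]
and let $f^R$ be the solution of \eqref{eq:main} with datum $\mu^{-1/2}B_0\in C_c^\infty$. Write $\mathcal H=L^2(\R^3;e^{|y|^2}\mathrm dy)$. In this subsection the constants may depend on $\varphi$ and $\Phi$, but not on $R$.

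\begin{proposition}\label{prop:deposit}
Let $e(X)$ be $1$, $X_i$ or $|X|^2$, and let $j\in\{0,1,2\}$ be its degree. As $R\to\infty$,
\[
R^{-j}\int\sqrt\mu\,f^R_\infty\,e\ud X\rightharpoonup\varphi\int\Phi e\ud X\qquad\text{weakly in }\mathcal H .
\]
\end{proposition}
\begin{proof}
Let $B$ solve $DB=\nu\rho\cB B$ with $B(\tau_0)=B_0$. Decompose
\[
F=B+\sqrt\mu\,g=B_0+B_1+\sqrt\mu\,g,\qquad\text{and set}\quad h(s)=\min\{1,(sR^3)^{-1}\}.
\]

\pfstep{Step 1: The beam}
Let $m_R(X)=R^{3/2}[(\jap X/R)^\ell+(\jap X/R)^6]$, and
\[
W_n=\br^{-4}e^{\frac34|X|^2\sin^2s}\,m_R(X)\Big(1+R^\gamma\jap X^{-\gamma}+\tfrac\eta2R^\gamma n\Big)^2 .
\]
We write $W_0$ for the choice $n=0$. For $s\le1/R$ we also use $n=\br\vartheta$, where $\vartheta=\int_{-1/R}^\tau\nu$. In both cases $W_n,W_n'\in\mathcal W_\eta$.

The function $B_1=B-B_0$ has zero datum and source $E=\nu\rho\cB B_0$. On the support of $B_0$ we have $|V|\ls1$, $|z|\asymp R$, $|y|\ls1+sR$ and $\rho e^{\frac34|X|^2\sin^2s}\ls e^{-c(sR)^2}$. Each $\nabla_z$ falling on $B_0$ costs a factor $(1+sR)/R$. By \eqref{eq:QMF} and \eqref{eq:coef},
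\[
[E]_{W_0}\ls\nu R^\gamma(1+sR)^3e^{-c(sR)^2}\ls s^{-2}R^{-3},
\]
where we used $\nu R^\gamma\asymp s^{-2}R^{-3}(sR)^{\gamma+3}$. Proposition~\ref{prop:beam} gives $[B_1]_{W_0}\ls(sR^3)^{-1}$.

For $s\le1/R$ we have $[B_0]_{W_0}\ls1$. In particular $[B]_{W_0}\ls1$ at $s=1/R$. Applying Proposition~\ref{prop:beam} to $B$ from that time on, we get
\begin{equation}\label{eq:B}
[B]_{W_n}\ls1\quad\text{for }s\le1/R,\qquad\text{and hence}\qquad[B_1]_{W_0}\ls h\quad\text{for all }s .
\end{equation}

We record how these norms control moments. By Cauchy--Schwarz and the choice of $\ell$,
\begin{equation}\label{eq:mom}
\int\jap z^q|G|\ud z\ls R^q|m_R(z)G|_2\quad(\gamma+2\le q\le3),\qquad|G|_2\le R^{\gamma+2}|m_R(z)G|_2 .
\end{equation}
Also $m_R(z)\ls\jap V^6m_R(X)$ and $\frac35|y|^2\le3|V|^2+\frac34|X|^2\sin^2s$. Therefore
\begin{equation}\label{eq:Wlow}
\rho^{-3/5}m_R(z)\ls W_0,\qquad(1+R^\gamma\vartheta)^2m_R(z)\ls W_n .
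\end{equation}

\pfstep{Step 2: The response of the background}
The function $g$ has zero datum and solves
\[
Dg+\nu\rho L_1g=\nu H,\qquad H=\sqrt\mu\Big(\int\sk\,B_*\ud z_*+\Lambda B\Big).
\]
For $|z-z_*|\ge1$, both $\sk$ and $(\nabla_z+\nabla_{z_*})\sk$ are $O(\jap z^3\jap{z_*}^{\gamma+2})$. For $|z-z_*|\le1$ we use Young's convolution inequality. By \eqref{eq:mom},
\[
\|\mu^{-1/8}H\|\ls R^{\gamma+2}\|\rho^{1/4}m_R(z)B\|,\qquad
\|YH\|\ls R^{\gamma+2}\|\rho^{1/4}m_R(z)(|B|+|YB|)\| .
\]
We claim that
\begin{equation}\label{eq:H}
\int_{\tau_0}^\tau\nu\|\mu^{-1/8}H\|\ls R^2h,\qquad\int_{\tau_0}^\tau\nu\|YH\|\ls R^2h+R^3h^2 .
\end{equation}
First let $s\ge R^{-3}$, and write $B=B_0+B_1$. As in Step 1, $B_0$ contributes $O(R^2h)$ to both integrals. By \eqref{eq:B} and \eqref{eq:Wlow}, $B_1$ contributes $R^2$ and $R^3$, respectively, times
\[
\int_{\tau_0}^\tau\nu R^\gamma h\ls s^{\gamma+1}R^{\gamma-3}=h^2(sR)^{\gamma+3}\le h^2(1+sR)=h^2+R^{-2}h .
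\]
This proves \eqref{eq:H} for $s\ge R^{-3}$. On the remaining interval $h=1$, and we use $[B]_{W_n}\ls1$. Since $\int_0^\infty R^{\gamma+2}(1+R^\gamma\vartheta)^{-2}\ud\vartheta=R^2$, that interval contributes $O(R^2)$ and $O(R^3)$. The claim follows.

We now use Duhamel's formula, Proposition~\ref{prop:bdd}, and Proposition~\ref{prop:Z} with $(w,w')=(\mu^{-1/8},1)$. They give
\begin{equation}\label{eq:g}
\|\mu^{-1/8}g\|\ls R^2h,\qquad\|Yg\|\ls R^2h+R^3h^2 .
\end{equation}

\pfstep{Step 3: The conservation laws}
Let $G=F-B_0=B_1+\sqrt\mu\,g$ and $J_e(\tau,y)=\int e(z)G\ud z$. Then $J_e(\tau_0)=0$. Since $e$ is a collision invariant and $DB_0=0$,
\begin{equation}\label{eq:cons}
\rd_\tau J_e=-\nabla_y\cdot\int zeG\ud z-y\cdot\int G\,\nabla e\ud z .
\end{equation}
Write $\nabla_y=(Y-\sin s\,\nabla_z)/\cos s$ and integrate by parts in $z$. By \eqref{eq:B}--\eqref{eq:Wlow} and \eqref{eq:g},
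\[
\|\rd_\tau J_e\|_{\mathcal H}\ls R^{j+1}\big(\|W_0B_1\|+\|W_0YB_1\|\big)+\|\mu^{-1/8}g\|+\|Yg\|\ls R^{j+2}h+R^3h^2 .
\]
We have $\int h\ud s\ls R^{-3}\log R$ and $\int h^2\ud s\ls R^{-3}$. So the limit $J_e(0)$ satisfies
\[
\|J_e(0)\|_{\mathcal H}\ls R^{j-1}\log R+1 .
\]
For $j=1,2$ this is $o(R^j)$. For $j=0$ it is bounded, and we test \eqref{eq:cons} against $\zeta\in C_c^\infty(\R^3)$ with the derivative moved onto $\zeta$. This gives
\[
\Big|\int\zeta J_1(0)\ud y\Big|\ls_\zeta\int R^2h\ud s\to0 .
\]
Thus $R^{-j}J_e(0)\rightharpoonup0$ in $\mathcal H$ in all cases. Finally, $f^R\to f^R_\infty$ in $L^2$, so
\[
\int\sqrt\mu\,f^R_\infty\,e\ud X=R^j\varphi\int\Phi e\ud X+J_e(0).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:dense}
Part (5) of Theorem~\ref{thm:main} holds.
\end{theorem}
\begin{proof}
Let $\psi=(a+b\cdot X+c|X|^2)\sqrt\mu\in\cM$ be orthogonal to the limits of all solutions with $C_c^\infty$ data. The coefficients $a,b,c$ belong to $L^2(e^{-|V|^2}\mathrm dV)$, which is the dual of $\mathcal H$. For all $\varphi$, $\Phi$ and $R$ we have $(f^R_\infty,\psi)=0$.

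Divide by $R^2$ and let $R\to\infty$. Proposition~\ref{prop:deposit} gives $\int c\varphi\ud V\int\Phi|X|^2\ud X=0$, so $c=0$. Dividing instead by $R$, we now get $\int b\varphi\ud V\cdot\int\Phi X\ud X=0$, so $b=0$. Then $\int a\varphi\ud V\int\Phi\ud X=0$, so $a=0$. Hence $\psi=0$, which proves density. The regularity of $f_\infty$ was shown in Theorem~\ref{thm:limit}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

By Theorem~\ref{thm:dense} and Remark~\ref{rmk:generic}, there is a $C_c^\infty$ datum with $\Sigma\ne0$, and so with $f_\infty\neq0$. For this datum $\|e^{|X|^2/2}f_\infty\|=\infty$. By Fatou's lemma, part (1) of Theorem~\ref{thm:main} fails for $\delta=\frac12$.

If $\gamma<-2$, Theorem~\ref{thm:profile} and weak lower semicontinuity give, for the same datum and large $t$,
\[
\|\chi^\theta wf^\perp\|\gtrsim t^{-p},\qquad\|\chi^\theta w(f-f_\infty)\|\gtrsim t^{-1}.
\]
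If $\gamma=-2$, both $t^{-p}$ and $t^{-1}$ are $\ls\Theta^{-\theta}$. The next proposition therefore completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
For large $t$, the left sides of \eqref{eq:rate1} and \eqref{eq:rate2} are $\gtrsim\Theta(t)^{-\theta}$.
\end{proposition}
\begin{proof}
We place a microscopic datum where few collisions occur before time $t$. Fix $\varphi,\zeta\in C_c^\infty(\R^3)$ of unit $L^2$ norm, where $\zeta$ is $X_1X_2$ times a radial function. For large $R$ and a unit vector $\mathbf e$, let
\[
g=R^{3/2}\varphi\big(R(V-R\mathbf e)\big)\zeta(X).
\]
Then $\|g\|=1$ and $g\perp\cM$. Let $f$ be the solution with datum $g$. Since $Dg=0$ and $U$ is a contraction,
\[
\|f(\tau)-g\|\le\int_{\tau_0}^\tau\nu\|\rho L_1g\|\ls\int_{\tau_0}^\tau\nu\,(1+sR)^2\sup_{\operatorname{supp}g}\rho .
\]
On the support of $g$ we have $|y|\ge R\cos s-C(s+R^{-1})$. So $\rho\ls e^{-R^2}$ there when $s\le1/R$, and $\rho\ls e^{-cR^2}$ there for all $s\le s_0$. Consequently
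\[
\|f(t)-g\|\ls e^{-R^2}\Theta(t)+R^4e^{-cR^2}.
\]
Given a large $t$, choose $R$ by $e^{-R^2}=\epsilon/\Theta(t)$, where $\epsilon$ is a small constant. Then $\|f(t)-g\|\le\frac14$, and $sR\to0$ as $t\to\infty$.

The function $g\circ\sR_s$ is microscopic at time $t$. Hence $\|\Pi g\|\le\|g-g\circ\sR_s\|\le s\|\cT g\|\ls sR$. It follows that
\[
(f^\perp,g)=(f,g)-(f,\Pi g)\ge\tfrac12,\qquad(f-f_\infty,g)=(f,g)\ge\tfrac12 .
\]
On the support of $g$ we have $\chi\asymp\Theta(t)^{-1}$ and $w\asymp\|wg\|$. By Cauchy--Schwarz, both $\|\chi^\theta wf^\perp\|$ and $\|\chi^\theta w(f-f_\infty)\|$ are $\gtrsim\Theta(t)^{-\theta}\|wg\|$.
\end{proof}

\end{document}
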